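\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Cauchy problem for arbitrary L\'evy operators]{On the Cauchy problem for arbitrary L\'evy operators in generalized H\"older spaces: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic Cauchy problem for an arbitrary L\'evy operator is studied in H\"older spaces of generalized smoothness. Necessary and sufficient conditions are found for the Schauder estimate and for maximal regularity, with no scaling, regular variation, symmetry or moment assumption. The best regularity implied by a lower bound on the symbol is determined as well. For $\re\psi(\xi)\geq c|\xi|^{\alpha}$ it falls short of $\alpha$ derivatives by exactly the factor $(\log 1/r)^{1-\alpha/2}$.
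\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a$ be a symmetric nonnegative definite $d\times d$ matrix, let $b\in\R^d$, and let $\nu$ be a measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|y|^2)\,d\nu<\infty$. For $\lambda\geq0$ and $T>0$ we study the problem
\begin{equation}\label{eq}
\partial_tu=Lu-\lambda u+f\ \text{ in }H_T=[0,T]\times\R^d,\qquad u(0,\cdot)=0,
\end{equation}
where
\begin{equation}\label{op}
Lu(x)=\tfrac12\tr(aD^2u(x))+b\cdot\nabla u(x)+\int\big[u(x+y)-u(x)-1_{|y|\leq1}\,y\cdot\nabla u(x)\big]\nu(dy).
\end{equation}
Let $Z_t$ be the L\'evy process generated by $L$, and let $P_tf(x)=\E f(x+Z_t)$. The symbol $\psi$ is defined by $\E e^{2\pi i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. Set
\[
\delta(r)=\nu(\{|y|>r\}),\qquad \Psi(r)=\sup_{|\xi|\leq1/r}|\psi(\xi)|,\qquad
\Lambda_0(r)=\min_{|\theta|=1}\frac1{r^2}\int_{|y|\leq r}|\theta\cdot y|^2\nu(dy),
\]
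and $\rho_\lambda(T)=\lambda^{-1}\wedge T$.

A \emph{gauge} is a nondecreasing function $v:(0,1]\to(0,\infty)$. It defines a space $\tilde C^v$ with norm
\[
|u|_v=\sup_{j\geq0}v(N^{-j})^{-1}|u*\varphi_j|_0 ,
\]
where $|\cdot|_0$ is the supremum norm and $(\varphi_j)$ is a Littlewood--Paley family with base $N>1$ (see Section 2.2). The gauge $v(r)=r^\beta$ gives the H\"older--Zygmund space of order $\beta$.

Mikulevi\v cius and Xu \cite[Theorem 1]{MX} considered \eqref{eq} for pure jump operators of order $\alpha\in(0,2)$, with the gauges $w=1/\delta$ and $v=w^\beta$. They proved the estimates \eqref{e0}, \eqref{e1} and \eqref{e3} below, assuming that $w$ is O-regularly varying at zero and that three further conditions hold. Their condition \textbf{A} confines both indices of $w$ to $(0,1)$, $[1,2)$ or $(1,2)$, according to the value of $\alpha$. Condition \textbf{B} is the bound $\Lambda_0\geq c\delta$ on $(0,1]$. Condition \textbf{C} limits the growth of $w$ at infinity.

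We determine exactly when these estimates hold. For a measure $\Pi$ on $\R^d$ and a unit vector $\theta$, define the \emph{local variance} at scale $r$ by
\begin{equation}\label{V}
V_r(\Pi,\theta)=\frac1{r^2|B_r|}\int_{\R^d}\Big(\inf_{m\in\R}\int_{B_r(z)}|\theta\cdot y-m|^2\,\Pi(dy)\Big)dz .
\end{equation}
We write $V_r(X,\theta)$ when $\Pi$ is the law of $X$, and put
\[
\Lambda(r)=\sup_{t>0}\ \min_{|\theta|=1}\ \frac{V_r(Z_t,\theta)}{t}.
\]
While $\Lambda_0(r)$ sees only jumps of size at most $r$, the function $\Lambda(r)$ also sees sums of large jumps that land close to one another. Our first two results are as follows.

\begin{theorem}\label{t1}
Let $L$ be any operator \eqref{op}. For every gauge $v$ and every $f\in\tilde C^v(H_T)$, problem \eqref{eq} has a unique solution $u\in\tilde C^v(H_T)$, and
\begin{equation}\label{e0}
|u|_v\leq\rho_\lambda(T)|f|_v .
\end{equation}
For a gauge $w$ with $w(0+)=0$, the following are equivalent.

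\emph{(i)} Condition \textbf{D}: $\ \liminf_{r\to0}w(r)\Lambda(r)>0$.

\emph{(ii)} There is $C$ such that, for all $v,\lambda,T$ and $f$,
\begin{equation}\label{e1}
|u|_{vw}\leq C[1+\rho_\lambda(T)]\,|f|_v .
\end{equation}

\emph{(iii)} For one choice of $v,\lambda,T$ there is $C$ such that $|u|_{vw}\leq C|f|_v$ for all $f$.
\end{theorem}

When these conditions hold we say that $L$ \emph{gains} $w$.

\begin{theorem}\label{t2}
For any operator \eqref{op}, the following are equivalent.

\emph{(i)} Condition \textbf{E}: there is $C$ such that $\Psi(r)\leq C[1+\Lambda(r)]$ for $r\in(0,1]$.

\emph{(ii)} There is $C$ such that $|\partial_tu|_v+|Lu|_v\leq C[1+\rho_\lambda(T)]|f|_v$ for all $v,\lambda,T$ and $f$.

\emph{(iii)} For one choice of $v,\lambda,T$ there is $C$ such that $|u(t)-u(t')|_v\leq C|t-t'|\,|f|_v$ for all $f$ and $t,t'\in[0,T]$.

If both \textbf{D} and \textbf{E} hold, then
\begin{equation}\label{e3}
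|u(t)-u(t')|_{vw^\mu}\leq C\big\{|t-t'|^{1-\mu}+[1+\rho_\lambda(T)]\,|t-t'|\big\}|f|_v,\qquad\mu\in[0,1],
\end{equation}
with $C$ independent of $v,\lambda,T,\mu$ and $f$.
\end{theorem}

In the scale used in \cite{MX}, these theorems take the following form.

\begin{corollary}\label{c1}
Let $a=0$, let $\nu$ be infinite with $\delta(1)>0$, and let $w=1/\delta$, $v=w^\beta$, $\beta>0$.

\emph{(i)} Estimate \eqref{e1} holds if and only if $\liminf_{r\to0}\Lambda(r)/\delta(r)>0$. Estimates \eqref{e1} and \eqref{e3} hold together if and only if $\liminf_{r\to0}\Lambda(r)/\Psi(r)>0$.

\emph{(ii)} We have $\Lambda\geq2^{-d}\Lambda_0$. In particular, \textbf{B} alone implies \eqref{e1}.

\emph{(iii)} Suppose that $w$ has positive lower index, that is, $\liminf_{r\to0}\delta(r/K)/\delta(r)>1$ for some $K>1$. Then \emph{(i)} is also true with $\Lambda_0$ in place of $\Lambda$. In particular, \textbf{B} is then necessary and sufficient for \eqref{e1}.
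\end{corollary}

Under \textbf{A}, the moment bounds in the Appendix of \cite{MX} give $\Psi\leq C\delta$. Hence Corollary \ref{c1} contains \cite[Theorem 1]{MX}.

If $L$ gains $w$, then $\re\psi(\xi)\geq c/w(1/|\xi|)$ for large $\xi$; see \eqref{nec}. It is natural to expect the converse. Indeed, in $L^p$ with $1<p<\infty$, this bound gives exponential decay of the Littlewood--Paley blocks of $P_tf$ at the full rate, by Plancherel's theorem and interpolation. In H\"older spaces the converse is false, and our third result gives the exact loss.

Call $g:[1,\infty)\to(0,\infty)$ \emph{admissible} if $g$ is nondecreasing and unbounded, and $g(s)/s^2$ is nonincreasing and tends to zero. Put
\[
\ell(r)=\log\Big(2+\frac1{r^2g(1/r)}\Big),\qquad w_g(r)=\frac{\ell(r)}{g\big(\sqrt{\ell(r)}/r\big)}\quad\text{for small }r .
\]

\begin{theorem}\label{t3}
Let $g$ be admissible and $d\geq1$.

\emph{(i)} Let $w$ be a gauge with $w(0+)=0$. All operators with $\liminf_{|\xi|\to\infty}\re\psi(\xi)/g(|\xi|)>0$ gain $w$ if and only if
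\[
\liminf_{r\to0}w(r)/w_g(r)>0 .
\]

\emph{(ii)} All operators with $\re\psi(\xi)\asymp g(|\xi|)$ for large $\xi$ gain $w(r)=1/g(1/r)$ if and only if $\liminf_{s\to\infty}g(Ks)/g(s)>1$ for some $K>1$.

In both parts the counterexamples can be taken symmetric and of pure jump type.
\end{theorem}

\begin{corollary}\label{c2}
Let $0<\alpha<2$ and $\re\psi(\xi)\geq c|\xi|^\alpha$ for large $\xi$. Then $L$ gains every gauge comparable to $r^\alpha(\log1/r)^{1-\alpha/2}$ near zero, and for bounded Borel $f$,
\begin{equation}\label{grad}
|\nabla P_tf|_0\leq Ct^{-1/\alpha}(\log1/t)^{1/\alpha-1/2}|f|_0,\qquad0<t\leq\tfrac12 .
\end{equation}
There is an operator in this class for which neither logarithmic factor can be replaced by a function of smaller order.
\end{corollary}

The next two examples are verified in Section 3.3.

\begin{example}\label{x1}
Let $a=0$ and let $\nu$ be infinite, with density comparable to $k(|y|)$ for some nonincreasing $k$. Then $\Lambda(r)\geq c\int(1\wedge|y|^2/r^2)\,d\nu$, so $L$ gains $1/\delta$ whenever $\delta(1)>0$. If $\nu$ is symmetric and $b=0$, then \textbf{E} holds as well. This covers $k(s)=s^{-d}1_{s<2}$, for which both \textbf{A} and \textbf{B} fail.
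\end{example}

\begin{example}\label{x2}
For each $\kappa>0$ there is a symmetric pure jump operator with
\[
\psi(\xi)\asymp\delta(1/|\xi|)\asymp(\log|\xi|)^\kappa\quad\text{for large }\xi,\qquad
0<\liminf_{r\to0}\frac{\Lambda(r)}{(\log1/r)^{\kappa-1}}<\infty .
\]
For $\kappa\leq1$ it gains no gauge vanishing at zero, although $1/\delta$ is O-regularly varying. For $\kappa=1$, its symbol and its tail are comparable to those of the last operator in Example \ref{x1}. Thus the orders of magnitude of $\psi$ and $\delta$ cannot decide whether \eqref{e1} holds.
\end{example}

Sufficient conditions for Schauder estimates have been obtained in many settings. Generalized H\"older spaces were used under scaling assumptions in \cite{BK,MX0,MX,Xu}. Singular kernels of a fixed order were treated in \cite{HWW,FR}, and together with a supercritical drift in \cite{LZ}. In \cite[Theorem 1.3]{SSW}, gradient estimates for $P_t$ were derived from a two-sided bound $\re\psi\asymp g(|\xi|)$ with $g^{-1}$ doubling. In \cite{Ku}, gradient estimates of order $t^{-1/\alpha}$ were turned into elliptic Schauder estimates. In \cite{GS}, such two-sided bounds with lower scaling were shown to be equivalent to a condition on truncated second moments. The ``if'' part of Theorem \ref{t3}(ii) is therefore essentially known, and Corollary \ref{c2} shows that the upper bound on the symbol cannot be dropped in \cite[Theorem 1.3]{SSW}. Operators with slowly varying symbols were studied in \cite{HZ}, for kernels comparable near the origin to that of a subordinate Brownian motion. We know of no earlier criterion valid for all L\'evy operators.

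Several of these papers allow coefficients depending on $x$, which we do not consider. Also, for slowly varying $v$ the space $\tilde C^v$ differs from the space defined by the modulus of continuity $v$, which is the one used in \cite{HZ}. Our results concern $\tilde C^v$.

The sufficiency proofs follow the scheme of \cite{MX}, which rests on exponential decay of each Littlewood--Paley block. Smoothing a convolution by adding conditional variances is the idea of the variance summation method for self-similar measures; see \cite{Ki,KK}. Bounding the energy of the square root of a density by entropy increments is a tool from random walks on groups \cite{EK,Oz}. Testing maximal regularity on step functions is classical \cite{Ba,Tr}. The random atoms in our counterexamples imitate the random Cayley graphs of \cite{AR}.

Section 2 introduces the spaces and relates $\Lambda$ to the semigroup and to the symbol. Section 3 contains the proofs of the statements above. Three auxiliary lemmas are collected in the Appendix.

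\section{Notation, function spaces and local variance}

\subsection{Basic notation}

We write $B_r(z)$ for the open ball, $|B_r|$ for its volume, and $\|\cdot\|_p$ for the norm of $L^p(\R^d)$. Let $e_\xi(x)=e^{2\pi i\xi\cdot x}$ and $\hat f(\xi)=\int fe_{-\xi}\,dx$. The \emph{spectrum} of $f$ is the support of $\hat f$. Functions may be complex valued; since $L$ is real, this does not affect any of the estimates. We use the quantities
\[
h(r)=\frac{\tr a}{r^2}+\int\Big(1\wedge\frac{|y|^2}{r^2}\Big)\nu(dy),\qquad
b_r=b+\int y\,(1_{|y|\leq r}-1_{|y|\leq1})\,\nu(dy).
\]
By Lemma \ref{a1}, $\Psi(r)\asymp h(r)+|b_r|/r$, where $\asymp$ means that the ratio lies between two positive constants. In particular $\delta\leq h\leq C\Psi$. The positive constants $c,C$ may change at each occurrence. In this section they depend only on $d$, on the Littlewood--Paley family, and on any indicated parameter.

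\subsection{Function spaces}

As in \cite{MX}, fix $N>1$ and $\phi\in C_0^\infty(\R^d)$ that is positive on $\{1/N<|\xi|<N\}$, vanishes elsewhere, and satisfies $\sum_{j\in\Z}\phi(N^{-j}\xi)=1$ for $\xi\neq0$. Let $\hat\varphi_j=\phi(N^{-j}\cdot)$ for $j\geq1$ and $\hat\varphi_0=1-\sum_{j\geq1}\hat\varphi_j$. The blocks of a tempered distribution $u$ are $u_j=u*\varphi_j$, and $\tilde C^v$ consists of all $u$ with $|u|_v<\infty$. The space $\tilde C^v(H_T)$ consists of the families $u(t)$ whose blocks are Borel on $H_T$ and for which $|u|_v:=\sup_t|u(t)|_v<\infty$.

For $u\in\tilde C^v$ we have $|Lu_j|_0=O(N^{2j})$, so $Lu=\sum_jLu_j$ converges in $\mathcal S'$. A \emph{solution} of \eqref{eq} is a family with
\[
u(t)=\int_0^t[Lu-\lambda u+f](s)\,ds
\]
in $\mathcal S'$, or equivalently block by block, and $\partial_tu$ denotes the integrand. If $\sum_jv(N^{-j})<\infty$ and \textbf{E} holds, then by Theorem \ref{t2} all terms are bounded and continuous in $x$, and the identity holds pointwise. This is the situation in \cite{MX}.

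For $j\geq1$, let $\mathcal X_j$ be the space of bounded continuous functions with spectrum in
\[
A_j=\{N^{j-2/3}\leq|\xi|\leq N^{j-1/3}\},
\]
with the norm $|\cdot|_0$. For every gauge $v$,
\begin{equation}\label{shell}
c|f|_0\leq v(N^{-j})|f|_v\leq C|f|_0,\qquad f\in\mathcal X_j .
\end{equation}
The upper bound holds because only the blocks $j-1$ and $j$ can be nonzero and $v$ is monotone. The lower bound holds because $1/\phi$ is smooth near $N^{-j}A_j$, whence $|f|_0\leq C|f*\varphi_j|_0$. We fix $\gamma=\gamma(N)\in(0,1)$ such that $\overline{B_{2\gamma|\xi_0|}(\xi_0)}\subset A_j$ whenever $|\xi_0|=N^{j-1/2}$.

\subsection{Local variance and the semigroup}

Below, $U$ is uniformly distributed on $B_1(0)$ and independent of the other variables.

\begin{lemma}\label{l1}
\emph{(i)} For any random vector $X$,
\[
r^2V_r(X,\theta)=\E\operatorname{Var}(\theta\cdot X\mid X+rU)=\min_m\E|\theta\cdot X-m(X+rU)|^2\leq r^2,
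\]
where the minimum is over Borel functions $m:\R^d\to\R$.

\emph{(ii)} If $X$ and $Y$ are independent, then $V_r(X+Y,\theta)\geq V_r(X,\theta)$.

\emph{(iii)} If $\nu$ is infinite, then $\Lambda(r)\geq\min_{|\theta|=1}V_r(\nu,\theta)\geq2^{-d}\Lambda_0(r)$.
\end{lemma}

\begin{proof}
If $X$ has law $\Pi$, then $(X,X+rU)$ has law $|B_r|^{-1}1_{|y-z|<r}\,\Pi(dy)\,dz$. This gives (i). Part (ii) follows from (i) by conditioning on $Y$.

For (iii), let $\nu_\varepsilon$ be the restriction of $\nu$ to $\{|y|>\varepsilon\}$. Then $Z_t$ has an independent compound Poisson summand whose law dominates $te^{-t\delta(\varepsilon)}\nu_\varepsilon$. Expression \eqref{V} is monotone and homogeneous in $\Pi$. Using (ii) and letting $t\to0$, we get $\Lambda(r)\geq\min_\theta V_r(\nu_\varepsilon,\theta)$.

As $\varepsilon\downarrow0$, the inner infimum in \eqref{V} for $\nu_\varepsilon$ increases to that for $\nu$: the minimizers are bounded, and Fatou's lemma applies along a convergent subsequence. So the quadratic forms $V_r(\nu_\varepsilon,\cdot)$ converge to $V_r(\nu,\cdot)$, which proves the first inequality.

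If $|z|<r$, the inner integral for $\nu$ is finite only when $m=0$. If $|y|\leq r$, then $B_r(0)\cap B_r(y)$ contains $B_{r/2}(y/2)$. Fubini's theorem now gives the second inequality.
\end{proof}

\begin{lemma}\label{l2}
Let $r>0$, and let $f$ be bounded with spectrum in $\{1/(8N^2)\leq r|\xi|\leq1/8\}$. Then
\[
|P_tf|_0\leq Ce^{-c\Lambda(r)t}|f|_0,\qquad t>0 .
\]
\end{lemma}

\begin{proof}
Replacing $Z$ by $Z/r$, we assume $r=1$. Choose $\zeta\in\mathcal S$ with $\hat\zeta=1$ on the given annulus and with spectrum in $\{1/(16N^2)\leq|\xi|\leq1/4\}$. Since $P_tf=(P_t\zeta)*f$, it suffices to estimate $\|P_t\zeta\|_1$.

Fix $s>0$ and put $n=\lfloor t/s\rfloor$. Let $\Sigma=\E\operatorname{Cov}(Z_s\mid Z_s+U)$. Its least eigenvalue is $\sigma=\min_\theta V_1(Z_s,\theta)\leq1$. Take independent copies $(X_l,Y_l)$, $1\leq l\leq n$, of $(Z_s,Z_s+U)$, and set
\[
W=\sum_{l=1}^n\big(X_l-\E[X_l\mid Y_l]\big),\qquad F(x)=\E[\zeta(x+W)\mid Y_1,\dots,Y_n].
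\]
Then $W$ is centered with covariance $n\Sigma$. The function $P_{ns}\zeta$ is the expectation of a random translate of $F$, so $\|P_t\zeta\|_1\leq\|P_{ns}\zeta\|_1\leq\E\|F\|_1$.

Given $Y_l$, the vector $X_l$ and a conditionally independent copy $X_l'$ differ by at most $2$. Since $1-\cos2\pi x\geq8x^2$ for $|x|\leq1/2$, we have for $|\xi|\leq1/4$
\[
|\E[e_\xi(X_l)\mid Y_l]|^2=\E[\cos2\pi\xi\cdot(X_l-X_l')\mid Y_l]\leq1-16\operatorname{Var}(\xi\cdot X_l\mid Y_l).
\]
By independence, $\E|\hat F(\xi)|^2\leq|\hat\zeta(\xi)|^2e^{-16n\Sigma\xi\cdot\xi}$. Let $Q=(I+n\Sigma)^{1/2}$. On the support of $\hat\zeta$ we have $16n\Sigma\xi\cdot\xi\geq8|Q\xi|^2+cn\sigma-1$. Hence
\[
\E\|F\|_2^2\leq Ce^{-cn\sigma}/\det Q .
\]
Moreover $\E|Q^{-1}W|^2\leq d$, so
\[
\E\int|Q^{-1}x|^2|F(x)|\,dx\leq\int|\zeta(y)|\,\E|Q^{-1}(y-W)|^2\,dy\leq C .
\]
We apply the Cauchy--Schwarz inequality on the ellipsoid $\{|Q^{-1}x|\leq M\}$ and the last bound outside it. This gives
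\[
\E\|F\|_1\leq CM^{d/2}e^{-cn\sigma/2}+CM^{-2}.
\]
Choosing $M=e^{cn\sigma/(2d)}$, we obtain $\E\|F\|_1\leq Ce^{-c'n\sigma}$. Finally $n\sigma\geq t\sigma/s-1$, and $s$ is arbitrary.
\end{proof}

Taking $f=e_\xi$ and letting $t\to\infty$, we see that $\Lambda$ is finite and
\begin{equation}\label{nec}
\re\psi(\xi)\geq c\,\Lambda\big(1/(8|\xi|)\big),\qquad\xi\neq0 .
\end{equation}

In the opposite direction, a small local variance produces a rapidly oscillating function that does not decay.

\begin{lemma}\label{l3}
Let $X$ be a random vector, $r,k>0$ and $|\theta|=1$. There is a function $F$ with $|F|\leq1$ and Lipschitz constant at most $d/r$ such that
\[
\re\E(e_{k\theta/r}F)(X)\geq1-2\pi^2k^2V_r(X,\theta).
\]
\end{lemma}

\begin{proof}
Let $m$ be the minimizer in Lemma \ref{l1}(i), and let $F(x)=\E\exp\{-2\pi ik\,m(x+rU)/r\}$. Then
\[
|F(x)-F(x')|\leq|B_r(x)\triangle B_r(x')|/|B_r|\leq d|x-x'|/r .
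\]
Also $\re\E(e_{k\theta/r}F)(X)=\E\cos\big(2\pi k[\theta\cdot X-m(X+rU)]/r\big)$, and $\cos x\geq1-x^2/2$.
\end{proof}

\begin{corollary}\label{c3}
For $\varepsilon\in(0,1)$ there are $c_\varepsilon,C_\varepsilon>0$ with the following property. If $r\in(0,1]$ and $t\Lambda(r)\leq c_\varepsilon$, then there are $j\geq1$, $\xi_0$ and $f^0$ such that
\[
|\xi_0|=N^{j-1/2},\qquad1/\gamma\leq r|\xi_0|\leq C_\varepsilon,\qquad|f^0|_0\leq1,\qquad\re P_tf^0(0)\geq1-\varepsilon,
\]
and the spectrum of $f^0$ lies in $\overline{B_{\gamma|\xi_0|}(\xi_0)}$.
\end{corollary}

\begin{proof}
Let $K\geq1/\gamma$, and choose $j$ with $k:=rN^{j-1/2}\in[K,NK)$. Choose $\theta$ with $V_r(Z_t,\theta)\leq t\Lambda(r)$, put $\xi_0=k\theta/r$, and take $F$ from Lemma \ref{l3} for $X=Z_t$. Fix a Schwartz probability density $\chi$ with spectrum in the unit ball, and set
\[
f^0(x)=e_{\xi_0}(x)\int F\Big(x-\frac y{\gamma|\xi_0|}\Big)\chi(y)\,dy .
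\]
This function has the required spectrum, and $|f^0-e_{\xi_0}F|_0\leq C/K$. Therefore $\re P_tf^0(0)\geq1-C/K-2\pi^2N^2K^2c_\varepsilon$. We choose $K$ large and then $c_\varepsilon$ small.
\end{proof}

\subsection{Local variance and the symbol}

The next inequality is the key to Theorem \ref{t3}. The exponent $1-\alpha/2$ in Corollary \ref{c2} arises because $K^2$ and the logarithm are added, and not multiplied.

\begin{proposition}\label{p1}
There is $C=C(d)$ such that, for every operator \eqref{op}, all $r,\tau>0$ and all $K\geq1$,
\[
\inf_{|\xi|\geq K/r}\re\psi(\xi)\leq4h(\tau)+C\big[K^2+\log(2+\tau/r)\big]\Lambda(r).
\]
\end{proposition}

\begin{proof}
By scaling, let $r=1$. Denote the left side by $\psi_*$. We may assume $\psi_*>4h(\tau)$. Let $Z'$ be $Z$ with the jumps larger than $\tau$ removed, and let $\psi'$ and $P_t'$ be its symbol and semigroup. Then
\begin{equation}\label{trunc}
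\re\psi'(\xi)\geq\psi_*-2\delta(\tau)\geq\psi_*/2\ \text{ for }|\xi|\geq K,\qquad
\E|Z_t'-\E Z_t'|^2\leq t\tau^2h(\tau)\leq t\psi_*\tau^2 .
\end{equation}
We construct functions in $L^2$ that have high frequency and small energy.

\emph{Step 1: the functions.} Let $c_0=(12\pi d)^{-2}$, and take any $t>0$ with $t\Lambda(1)\leq c_0$. By Lemma \ref{l1}(ii), $V_1(Z_t',\theta)\leq c_0$ for some $\theta$. Put $\xi_0=3d\theta$. Lemma \ref{l3} gives $f=e_{\xi_0}F$ with $\re\E f(Z_t')\geq7/8$. The Lipschitz constant of $f$ is at most $20d$. Let $Y_0$ be uniform on $B_{1/(160d)}(0)$ and independent of $Z'$. For $n\geq1$ and $0\leq l\leq n$, set
\[
Y_l=Y_0+Z'_{lt/n},\qquad f^l=P'_{t-lt/n}f,\qquad M_l=f^l(Y_l),
\]
and let $q_l$ be the density of $Y_l$. Then $(M_l)$ is a martingale with $|M_l|\leq1$ and $\re\E M_l\geq3/4$. Moreover $f^l=e_{\xi_0}F^l$, where $F^l$ is an average of translates of $F$ with unimodular coefficients. So $F^l$ has Lipschitz constant at most $d$.

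Let $k=\lceil K\rceil$ and $\Phi(z)=(2|z|-1)_+(z/|z|)^k$ for complex $|z|\leq1$, with $\Phi(0)=0$. Then $|\Phi|\leq1$, and $\Phi$ has Lipschitz constant at most $2k$. Define
\[
G_l=\sqrt{q_l}\;\Phi(f^l).
\]
By Jensen's inequality, $\|G_l\|_2^2=\E(2|M_l|-1)_+^2\geq1/4$.

\emph{Step 2: their frequency.} Let $y=\theta/(6dk)$, so that $e_{\xi_0}(y)^k=-1$. If $G_l(x)\neq0$, then $|F^l(x)|>1/2$ and
\[
|F^l(x+y)/F^l(x)-1|\leq1/(3k).
\]
The argument of this quotient is thus at most $\pi/(6k)$ in modulus. Consequently $\re[G_l(x+y)\overline{G_l(x)}]\leq0$ for all $x$. By Plancherel's theorem,
\[
\int|\hat G_l(\xi)|^2\cos(2\pi\xi\cdot y)\,d\xi\leq0 .
\]
The cosine is at least $1/2$ for $|\xi|<K$, and at least $-1$ elsewhere. Hence
\begin{equation}\label{high}
\int_{|\xi|\geq K}|\hat G_l|^2\,d\xi\geq\tfrac13\|G_l\|_2^2\geq\tfrac1{12}.
\end{equation}

\emph{Step 3: their energy.} Let $X$ be distributed as $Z'_{t/n}$, and put $D_l=\E\|G_l(\cdot-X)-G_{l+1}\|_2^2$. The mean square distance from a random variable to a constant is at least its variance. So Plancherel's theorem, \eqref{trunc} and \eqref{high} give
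\begin{equation}\label{low}
D_l\geq\int|\hat G_l|^2\big(1-e^{-2(t/n)\re\psi'}\big)\,d\xi\geq\tfrac1{12}\big(1-e^{-t\psi_*/n}\big).
\end{equation}
On the other hand,
\[
|G_l(x-X)-G_{l+1}(x)|\leq2k\sqrt{q_l(x-X)}\,|f^l(x-X)-f^{l+1}(x)|+\big|\sqrt{q_l(x-X)}-\sqrt{q_{l+1}(x)}\big| .
\]
The entropies $\mathcal H_l=-\int q_l\log q_l$ are finite, since each $q_l$ is bounded and has a finite second moment. For probability densities $p,q$ we have $\|\sqrt p-\sqrt q\|_2^2\leq\int p\log(p/q)$, because $-\log x\geq2(1-\sqrt x)$. As $\E q_l(\cdot-X)=q_{l+1}$, it follows that
\[
\E\big\|\sqrt{q_l(\cdot-X)}-\sqrt{q_{l+1}}\big\|_2^2\leq\mathcal H_{l+1}-\mathcal H_l .
\]
Therefore
\[
D_l\leq8k^2\,\E|M_{l+1}-M_l|^2+2(\mathcal H_{l+1}-\mathcal H_l).
\]
Martingale increments are orthogonal, so $\sum_l\E|M_{l+1}-M_l|^2\leq1$. Gaussian laws maximize entropy for a given variance, so \eqref{trunc} gives $\mathcal H_n-\mathcal H_0\leq C\log(2+t\psi_*\tau^2)$. We sum over $l<n$, use \eqref{low}, and let $n\to\infty$:
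\[
t\psi_*\leq CK^2+C\log(2+t\psi_*)+C\log(2+\tau).
\]
The middle term can be absorbed on the left, so $t\psi_*\leq C[K^2+\log(2+\tau)]$. This holds for every $t$ with $t\Lambda(1)\leq c_0$, which proves the claim.
\end{proof}

\section{Proof of main theorems}

Constants may now depend also on $L$, $w$ and $g$. We begin with solvability, which needs no assumption.

\begin{proposition}\label{p2}
For $f\in\tilde C^v(H_T)$, problem \eqref{eq} has a unique solution in $\tilde C^v(H_T)$. It satisfies $|u_j|_0\leq\rho_\lambda(T)|f_j|_0$ for $j\geq0$. With $\Lambda_j=\Lambda(N^{-j-1}/8)$, it also satisfies
\begin{equation}\label{block}
\Lambda_j|u_j|_0\leq C|f_j|_0,\qquad j\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{a1}, $L$ is a bounded operator on bounded functions with spectrum in a fixed ball. Gronwall's inequality, applied to each block, gives uniqueness. Since $P_t=I+\int_0^tLP_s\,ds$ on such functions,
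\[
u^{(j)}(t)=\int_0^te^{-\lambda(t-s)}P_{t-s}f_j(s)\,ds
\]
solves \eqref{eq} with input $f_j$. It obeys the first bound because $P_t$ is a contraction, and \eqref{block} by Lemma \ref{l2}. The series $u=\sum_ju^{(j)}$ converges in $\mathcal S'$. Since $u^{(l)}*\varphi_j=u^{(j)}*\varphi_l$, its blocks are $u_j=u^{(j)}$.
\end{proof}

\subsection{H\"older estimates of the solution}

\begin{proof}[Proof of Theorem \ref{t1}]
Existence, uniqueness and \eqref{e0} follow from Proposition \ref{p2}.

Assume \textbf{D}. There is $j_0$ such that $\Lambda_j\geq c/w(N^{-j-1}/8)\geq c/w(N^{-j})$ for $j\geq j_0$. By \eqref{block},
\begin{equation}\label{gain}
|u_j|_0\leq Cw(N^{-j})|f_j|_0,\qquad j\geq j_0 .
\end{equation}
For $j<j_0$ we use $|u_j|_0\leq\rho_\lambda(T)|f_j|_0$. This proves (ii), and (ii) trivially implies (iii).

Assume (iii), with $v,\lambda,T$ fixed. Given $r\in(0,1]$, apply Corollary \ref{c3} with $\varepsilon=1/2$ and $t=T\wedge(c_\varepsilon/\Lambda(r))$. Take $f(s)=P_sf^0\in\mathcal X_j$. Then $|f|_0\leq1$ and
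\[
u(t)=\Big(\int_0^te^{-\lambda s}ds\Big)P_tf^0,\qquad|u(t)|_0\geq\tfrac12te^{-\lambda T}.
\]
By \eqref{shell} for the gauges $v$ and $vw$, we get $t\leq Cw(N^{-j})\leq Cw(r)$. Since $w(0+)=0$, for small $r$ this forces $t=c_\varepsilon/\Lambda(r)$. Thus \textbf{D} holds.
\end{proof}

\subsection{Regularity in time}

\begin{proof}[Proof of Theorem \ref{t2}]
\textsc{Sufficiency.} Assume \textbf{E}. By Lemma \ref{a1} and the monotonicity of $\Psi$,
\[
|Lu_j|_0\leq C\Psi(N^{-j})|u_j|_0\leq C(1+\Lambda_j)|u_j|_0,\qquad j\geq1,
\]
and $|Lu_0|_0\leq C|u_0|_0$. Also $\lambda|u_j|_0\leq|f_j|_0$. Proposition \ref{p2} and the equation now give (ii), which implies (iii).

If \textbf{D} holds too, enlarge $j_0$ so that $\Lambda_j\geq1$ for $j\geq j_0$. For these $j$ we get $|\partial_tu_j|_0\leq C|f_j|_0$, and by \eqref{gain},
\[
|u_j(t)-u_j(t')|_0\leq C\big(|t-t'|\wedge w(N^{-j})\big)|f_j|_0\leq C|t-t'|^{1-\mu}w(N^{-j})^\mu|f_j|_0 .
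\]
For $j<j_0$ the left side is at most $C[1+\rho_\lambda(T)]\,|t-t'|\,|f_j|_0$. This proves \eqref{e3}.

\textsc{Necessity.} Assume (iii). A solution with parameter $0$ and input $f$ is a solution with parameter $\lambda$ and input $f+\lambda u$. So by \eqref{e0} we may take $\lambda=0$. Let $f$ be a step function of $t$ with values in $\mathcal X_j$. Then $u$ has the left derivative $Lu(T)+f(T-)$ at $T$. By \eqref{shell}, $|Lu(T)|_0\leq C_0|f|_0$, with $C_0\geq1$ independent of $j$.

Let $(s_l,t_l)$ be finitely many disjoint subintervals of $[0,T]$. Take $f(T-s)=f^{(l)}\in\mathcal X_j$ for $s\in(s_l,t_l)$, and $f=0$ otherwise. Then $Lu(T)=\sum_l(P_{t_l}-P_{s_l})f^{(l)}$. Each $f^{(l)}$ can be translated and multiplied by a unimodular constant independently of the others. Hence, with $\|\cdot\|$ the operator norm on $\mathcal X_j$,
\begin{equation}\label{var}
\sum_l\|P_{t_l}-P_{s_l}\|\leq C_0 .
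\end{equation}
The norm $\|P_{t+s}-P_t\|$ is nonincreasing in $t$. Applying \eqref{var} to $\lfloor t/s\rfloor$ consecutive intervals of length $s$ in $[0,t]$, we obtain
\begin{equation}\label{ana}
\|P_{t+s}-P_t\|\leq2C_0s/t,\qquad0<s\leq t\leq T .
\end{equation}

Fix $r\in(0,1]$ with $\Psi(r)>0$. Apply Corollary \ref{c3} with $\varepsilon=10^{-4}$ and $t=T\wedge(c_\varepsilon/\Lambda(r))$, and let $f^1=P_tf^0$. Put $c_1=\varepsilon/(4C_0)$. By \eqref{ana}, $\re\E f^1(Z_s)\geq1-2\varepsilon$ for $s\leq2c_1t$. Since $|f^1|\leq1$, this gives
\[
\E|f^1(Z_s)-1|\leq2\sqrt\varepsilon=0.02,\qquad s\leq2c_1t .
\]
Now let $1/\Psi(r)\leq s\leq c_1t$. Since $\psi$ is continuous and $\psi(0)=0$, there is $\eta$ with $|\eta|\leq1/r\leq\gamma|\xi_0|$ such that $z=s\psi(\eta)$ has modulus one. Then $e_\eta f^1\in\mathcal X_j$, and
\[
\|P_{2s}-P_s\|\geq|(P_{2s}-P_s)(e_\eta f^1)(0)|\geq|e^{-2z}-e^{-z}|-0.04\geq\frac{3-e}{e}-0.04>0.06 .
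\]
Here we used $|e^{-z}|\geq1/e$ and $|1-e^{-z}|\geq1-\sum_{n\geq2}1/n!$. By \eqref{var}, at most $C_0/0.06$ of the numbers $s=2^{-l}c_1t$, $l\geq0$, can satisfy $s\geq1/\Psi(r)$. Hence $\Psi(r)\leq C/t\leq C[1+\Lambda(r)]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Since $\Psi\geq c\delta\to\infty$, condition \textbf{E} means that $\liminf\Lambda/\Psi>0$, and it implies \textbf{D} for $w=1/\delta$. Estimate \eqref{e3} with $\mu=0$ is condition (iii) of Theorem \ref{t2}. So (i) follows from the two theorems. Part (ii) is Lemma \ref{l1}(iii).

For (iii), let $\Theta$ be $\delta$ or $\Psi$, and suppose that $\liminf\Lambda/\Theta>0$. Iterating the hypothesis on $\delta$, we can make $\liminf\delta(r/K)/\delta(r)$ as large as we wish by increasing $K$. By \eqref{nec} and $\Theta\geq c\delta$, for a suitable $K$, all small $r$ and all unit vectors $\theta$,
\[
\re\psi(K\theta/r)\geq c\,\Theta(r/K)\geq\tfrac c2\Theta(r)+2\delta(r).
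\]
The left side is at most $2\pi^2K^2r^{-2}\int_{|y|\leq r}|\theta\cdot y|^2d\nu+2\delta(r)$. Hence $\liminf\Lambda_0/\Theta>0$. The converse follows from (ii). Finally, $r^2\Lambda_0(r)$ is nondecreasing, so $\liminf\Lambda_0/\delta>0$ is the same as \textbf{B}.
\end{proof}

\subsection{Conditions on the symbol}

All our counterexamples come from one construction. On a long range of frequencies $[S_k,R_k]$, the symbol is kept large by few atoms, chosen so that short sums of them stay far apart.

For a measure $\Pi$ on $\R$, write $\psi_\Pi(\xi)=\int(1-\cos2\pi\xi y)\,\Pi(dy)$. Let $\mathcal U_r$ be the uniform probability measure on $[-r,r]$.

\begin{proposition}\label{p3}
Let $g$ be admissible. Let $S_k\to\infty$ be powers of two, and suppose that $R_k/S_k\to\infty$ and $g(R_k)/S_k^2\to0$. After passing to a subsequence, there is a symmetric $\nu$ such that the operator with $a=0$, $b=0$ has the following properties.

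\emph{(i)} $\psi(\xi)\geq cg(|\xi|)$ for large $\xi$.

\emph{(ii)} If $\sup_kg(R_k)/g(S_k)<\infty$, then also $\psi(\xi)\leq Cg(|\xi|)$ for large $\xi$.

\emph{(iii)} For all $k$ and $0<r\leq\frac14(R_kS_k)^{-1/2}$,
\[
\Lambda(r)\leq Cg(R_k)\Big(\frac1{\log(R_k/S_k)}+\frac1{(rR_k)^2}\Big).
\]
\end{proposition}

\begin{proof}
First let $d=1$. Take the measure from Lemma \ref{a3} with $M=R_k/S_k$, and let $\omega_k$ be its image under $y\mapsto y/S_k$. Then
\begin{equation}\label{om}
\psi_{\omega_k}(\xi)\geq c\,(1\wedge\xi^2/S_k^2),\qquad|\xi|\leq R_k .
\end{equation}
Let $m_k\geq c\log(R_k/S_k)$ be the integer from that lemma. Let $\Gamma_k$ be the set of all sums of a point of $S_k^{-1}\Z$ and at most $m_k$ atoms of $\omega_k$. Distinct points of $\Gamma_k$ are at least $(R_kS_k)^{-1/2}$ apart.

Put $R_0=1$. Pass to a subsequence such that, for $k\geq1$, we have $S_k\geq R_{k-1}$ and
\begin{equation}\label{sparse}
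\operatorname{supp}\omega_k\subset S_{k+1}^{-1}\Z,\qquad g(R_{k+1})\geq2g(R_k),\qquad
\frac{g(R_{k+1})}{S_{k+1}^2}\leq\frac{g(R_k)}{2R_k^2}.
\end{equation}
With $\nu^0$ from Lemma \ref{a2}, set
\[
\sigma_k=1_{\{1/R_k<|y|\leq1/R_{k-1}\}}\,\nu^0+g(R_{k-1})\,\mathcal U_{1/R_{k-1}} .
\]
Its mass is at most $3g(R_k)$. Let $\sigma_k'$ be the image of $\sigma_k$ under rounding toward zero to the lattice $S_k^{-1}\Z$, with the mass at the origin discarded. Define
\[
\nu_k=\sigma_k'+g(R_k)\,\omega_k,\qquad\nu=\sum_{k\geq1}\nu_k .
\]
Rounding does not increase $|y|$. So Lemma \ref{a2} and \eqref{sparse} give, for $k\geq1$,
\begin{equation}\label{fine}
\sum_{l>k}\int y^2\,d\nu_l\leq\frac{2g(R_k)}{R_k^2}+\sum_{l\geq k}\frac{g(R_l)}{R_l^2}\leq\frac{4g(R_k)}{R_k^2}.
\end{equation}
In particular $\nu$ is a L\'evy measure.

(i) We use $1-\cos(x+x')\leq2(1-\cos x)+2(1-\cos x')$. Rounding moves a point by at most $1/S_k$, so by \eqref{om},
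\[
\psi_{\sigma_k}(\xi)\leq2\psi_{\sigma_k'}(\xi)+Cg(R_k)(1\wedge\xi^2/S_k^2)\leq C\psi_{\nu_k}(\xi),\qquad|\xi|\leq R_k .
\]
Let $R_{l-1}\leq|\xi|\leq R_l$. The part of $\nu^0$ on $\{|y|>1/R_{l-1}\}$ contributes at most $4g(R_{l-1})$ to $\psi_{\nu^0}(\xi)$. The uniform part of $\sigma_l$ contributes at least $g(R_{l-1})/2$ to $\psi_{\sigma_l}(\xi)$. Hence
\[
cg(|\xi|)\leq\psi_{\nu^0}(\xi)\leq8\sum_{k\geq l}\psi_{\sigma_k}(\xi)\leq C\psi(\xi).
\]

(ii) For $|\xi|\geq1$,
\[
\psi(\xi)\leq C\int(1\wedge\xi^2y^2)\,d\nu\leq Cg(|\xi|)+C\sum_{S_k\leq|\xi|}g(R_k)+C\sum_{S_k>|\xi|}\frac{g(R_k)\xi^2}{S_k^2}.
\]
By \eqref{sparse}, each sum is at most twice its largest term. Under the hypothesis of (ii), each term is at most $Cg(S_k)(1\wedge\xi^2/S_k^2)$. This is at most $Cg(|\xi|)$, because $g$ is admissible.

(iii) Write $Z_t=X+W$, where $X$ is the sum of the jumps from $\nu_1+\dots+\nu_k$. By symmetry $W$ is centered, and $\E W^2\leq4tg(R_k)/R_k^2$ by \eqref{fine}. All jumps of $X$ lie in $S_k^{-1}\Z$, except those from $\omega_k$, whose mean number is $tg(R_k)$. By Markov's inequality,
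\[
\PP(X\notin\Gamma_k)\leq tg(R_k)/m_k .
\]
Let $m(z)$ be the point of $\Gamma_k$ at distance less than $2r$ from $z$ if there is one, and let $m(z)=z$ otherwise. Such a point is unique by the restriction on $r$. We always have $|Z_t-m(Z_t+rU)|\leq3r$. If $X\in\Gamma_k$ and $|W|<r$, then $m(Z_t+rU)=X$. By Lemma \ref{l1}(i),
\[
V_r(Z_t,1)\leq\frac{\E W^2}{r^2}+9\PP(|W|\geq r)+9\PP(X\notin\Gamma_k)\leq tg(R_k)\Big(\frac{40}{(rR_k)^2}+\frac9{m_k}\Big)
\]
for every $t>0$. This proves (iii).

For $d>1$, let the coordinates of $Z$ be independent copies of the process just constructed. The symbol is the sum of the one-dimensional symbols, and $g(s/\sqrt d)\geq g(s)/d$, so (i) and (ii) persist. For (iii), take $\theta=(1,0,\dots,0)$ and apply $m$ to the first coordinate of $Z_t+rU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Suppose that $\re\psi(\xi)\geq c_2g(|\xi|)$ for large $\xi$. For small $r$, apply Proposition \ref{p1} with
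\[
K=\sqrt{\ell(r)},\qquad\tau^2=\frac{8h(1)}{c_2g(1/r)}\leq1 .
\]
Then $4h(\tau)\leq4h(1)/\tau^2\leq c_2g(K/r)/2$ and $\log(2+\tau/r)\leq C\ell(r)$. Hence $g(K/r)\leq C\ell(r)\Lambda(r)$, that is,
\begin{equation}\label{lower}
\Lambda(r)\geq c/w_g(r).
\end{equation}
By Theorem \ref{t1}, this proves the ``if'' part.

Conversely, take any sequence $r_k\to0$, and let $\ell_k=\ell(r_k)\to\infty$. Put $R_k=\sqrt{\ell_k}/r_k$, and let $S_k$ be a power of two with $1\leq S_kr_ke^{\ell_k/4}<2$. For large $k$,
\[
\log(R_k/S_k)\asymp\ell_k,\qquad
\frac{g(R_k)}{S_k^2}\leq\ell_k\,g(1/r_k)\,r_k^2e^{\ell_k/2}\leq C\ell_ke^{-\ell_k/2}\to0 .
\]
In particular $S_k\to\infty$. Also $r_k^2R_kS_k\to0$. Proposition \ref{p3} yields an operator with $\psi(\xi)\geq cg(|\xi|)$ for large $\xi$ and, along a subsequence,
\begin{equation}\label{upper}
\Lambda(r_k)\leq Cg(R_k)/\ell_k=C/w_g(r_k).
\end{equation}
If the $r_k$ are chosen with $w(r_k)/w_g(r_k)\to0$, this operator violates \textbf{D}.

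(ii) Assume the growth condition on $g$, and let $\re\psi\asymp g(|\xi|)$. By Lemma \ref{a1}, $h(\tau)\leq Cg(1/\tau)$ for $\tau\leq1$. Iterating the growth condition, we find $K_1$ such that $4h(K_1r)\leq\frac12\inf_{|\xi|\geq1/r}\re\psi(\xi)$ for small $r$. Proposition \ref{p1} with $K=1$ and $\tau=K_1r$ gives $\Lambda(r)\geq cg(1/r)$.

If the growth condition fails, there are $s_k\geq k$ with $g(ks_k)\leq2g(s_k)$. Let $S_k\in[s_k,2s_k)$ be a power of two, and let $R_k=ks_k$. Proposition \ref{p3} applies and gives $\psi\asymp g(|\xi|)$. For large $k$, the radius $r_k=\sqrt{\log(R_k/S_k)}/R_k$ is allowed in part (iii) of that proposition, and $1/r_k\geq S_k$. Therefore
\[
\Lambda(r_k)/g(1/r_k)\leq C/\log(R_k/S_k)\to0,
\]
and \textbf{D} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For $g(s)=s^\alpha$ we have $w_g(r)\asymp r^\alpha(\log1/r)^{1-\alpha/2}$. So the first claim follows from Theorem \ref{t3}(i). By Bernstein's inequality, Lemma \ref{l2} and \eqref{lower},
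\[
|\nabla P_tf|_0\leq C|f|_0\Big(1+\sum_{j\geq1}N^j\exp\{-ctN^{\alpha j}j^{\alpha/2-1}\}\Big)\leq CN^J|f|_0,
\]
where $J\geq1$ is the least integer with $tN^{\alpha J}J^{\alpha/2-1}\geq1$. Since $J\asymp\log(1/t)$, this is \eqref{grad}.

Now take an operator satisfying \eqref{upper}. By Theorem \ref{t1} it gains no gauge that is $o(w_g)$. Apply Corollary \ref{c3} with $\varepsilon=1/2$, $r=r_k$ and $t_k=cw_g(r_k)$, where $c$ is small. As $P_{t_k}f^0\in\mathcal X_j$, the reverse Bernstein inequality gives
\[
|\nabla P_{t_k}f^0|_0\geq cN^j|P_{t_k}f^0|_0\geq c/r_k\asymp t_k^{-1/\alpha}(\log1/t_k)^{1/\alpha-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Verification of the examples]
In Example \ref{x1}, the density of $\nu$ on $B_r(z)$ is at least $ck(|z|+r)$. Integrating over $|z|>r$ in \eqref{V}, we get $V_r(\nu,\theta)\geq c\delta(2r)$. Moreover
\[
\Lambda_0(r)\asymp r^{-2}\int_{|y|\leq r}|y|^2k(|y|)\,dy\geq cr^dk(r)\geq c[\delta(r)-\delta(2r)].
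\]
So $\Lambda\geq ch$ by Lemma \ref{l1}(iii). If $\nu$ is symmetric and $b=0$, then $b_r=0$ and $\Psi\asymp h$.

In Example \ref{x2}, apply Proposition \ref{p3} to $g(s)=\log^\kappa(e^\kappa+s)$ with $S_k=2^k$ and $R_k=S_k^2$. Then $\psi\asymp g(|\xi|)$, and $\Lambda(r)\leq C(\log1/r)^{\kappa-1}$ at $r=\sqrt{\log S_k}/R_k$. The reverse bound holds for all small $r$ by \eqref{lower}. By Lemma \ref{a1}, $h(r)\asymp(\log1/r)^\kappa$. Finally, $\delta\leq h$ and $h(r)\leq\delta(r/K)+K^{-2}h(r/K)$. Taking $K$ large shows that $\delta\asymp h$ near zero.
\end{proof}

\begin{remark}
The supremum over $t$ in the definition of $\Lambda$ cannot be replaced by the quantity $\min_\theta V_r(\nu,\theta)$ of Lemma \ref{l1}(iii). In Example \ref{x2} with $d=1$ and $\kappa=2$, we have $\Lambda(r)\to\infty$. Take $r=\frac14(R_kS_k)^{-1/2}$ with $k$ large. On a ball $B_r(z)$ with $|z|\geq2r$, the measure $\nu$ is carried by at most one point. On a ball with $|z|<2r$, only the $\nu_l$ with $l>k$ have mass. So \eqref{fine} gives $V_r(\nu,1)\leq Cg(R_k)/S_k\to0$.
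\end{remark}

\section{Appendix}

The first lemma is standard; compare \cite{GS}.

\begin{lemma}\label{a1}
With constants depending only on $d$,
\[
h(r)\leq C\sup_{|\xi|\leq1/r}\re\psi(\xi),\qquad\Psi(r)\asymp h(r)+|b_r|/r .
\]
If $f$ is bounded with spectrum in $\{|\xi|\leq N/r\}$, then $|Lf|_0\leq C(d,N)\Psi(r)|f|_0$.
\end{lemma}

\begin{proof}
The mean of $1-\cos2\pi\xi\cdot y$ over $|\xi|\leq1/r$ is at least $c(1\wedge|y|^2/r^2)$, and the mean of $a\xi\cdot\xi$ is $c\,r^{-2}\tr a$. This gives the first bound.

Rewrite \eqref{op} with the cutoff $1_{|y|\leq r}$ and the drift $b_r$. Taylor's formula gives
\[
|Lf-b_r\cdot\nabla f|_0\leq Ch(r)\big(|f|_0+r^2|D^2f|_0\big).
\]
For $f=e_\xi$ with $|\xi|\leq1/r$, this reads $|\psi(\xi)+2\pi ib_r\cdot\xi|\leq Ch(r)$. Together with the first bound, it proves the second. The last claim now follows from Bernstein's inequality.
\end{proof}

\begin{lemma}\label{a2}
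For admissible $g$ there is a symmetric L\'evy measure $\nu^0$ on $[-1,1]$ such that, for $s\geq1$,
\[
\psi_{\nu^0}(s)\geq cg(s),\qquad\int(1\wedge s^2y^2)\,\nu^0(dy)\leq2g(s).
\]
\end{lemma}

\begin{proof}
Put $G(x)=g(\sqrt x)$ for $x\geq1$, and $G(x)=g(1)x$ on $[0,1]$. Then $G(x')\leq G(x)(1+x'/x)$ for all $x,x'>0$. So the least concave majorant $\tilde G$ satisfies $G\leq\tilde G\leq2G$. It equals $g(1)x$ on $[0,1]$, and $\tilde G(x)/x\to0$ at infinity. Hence $\tilde G(x)=\int(x\wedge z)\,\Pi(dz)$, where $\Pi=-\tilde G''$ is a finite measure on $[1,\infty)$. Set
\[
\nu^0=\int z\,\mathcal U_{1/\sqrt z}\ \Pi(dz).
\]
Both bounds follow, since $\psi_{\mathcal U_r}(s)\geq c(1\wedge s^2r^2)$ and $\int(1\wedge s^2y^2)\,d\mathcal U_r\leq1\wedge s^2r^2$.
\end{proof}

\begin{lemma}\label{a3}
There is an absolute constant $c>0$ with the following property. For all large $M$ there are an integer $m\geq c\log M$ and a symmetric probability measure $\omega$, carried by finitely many nonzero dyadic rationals in $[-1,1]$, such that:

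\emph{(i)} $\psi_\omega(\xi)\geq c(1\wedge\xi^2)$ for $|\xi|\leq M$;

\emph{(ii)} any two distinct numbers of the form $z+y_1+\dots+y_l$, with $z\in\Z$, $0\leq l\leq m$ and $y_1,\dots,y_l\in\operatorname{supp}\omega$, differ by at least $M^{-1/2}$.
\end{lemma}

\begin{proof}
Let $n=\lceil36\log M\rceil$, and let $x_1,\dots,x_n$ be independent and uniform on $[0,1]$. Let $\omega$ give mass $1/(2n)$ to each point $\pm x_l$.

For $\xi\geq1/2$ we have $\E\psi_\omega(\xi)\geq1-1/\pi>2/3$. By Hoeffding's inequality,
\[
\PP(\psi_\omega(\xi)\leq1/3)\leq e^{-n/18}\leq M^{-2}.
\]
So, with probability at least $1-50/M$, we have $\psi_\omega>1/3$ at all points of $[1/2,M]\cap\frac1{50}\Z$.

Let $m=\lfloor\varepsilon n\rfloor$. The number of $p\in\Z^n$ with $\sum_l|p_l|\leq2m$ is at most
\[
\binom{2n+2m}{2m}\leq\Big(\frac{e(n+m)}m\Big)^{2m}\leq M^{1/4},
\]
if $\varepsilon$ is a small absolute constant and $M$ is large. For $p\neq0$, the sum $\sum_lp_lx_l$ is uniformly distributed modulo one. So, with probability at least $1-2M^{-1/4}$, all these sums with $p\neq0$ are at distance greater than $M^{-1/2}$ from $\Z$.

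The two events are described by finitely many strict inequalities. For large $M$ they therefore both occur at some point with nonzero dyadic rational coordinates. The second event gives (ii). Since $|\psi_\omega'|\leq2\pi$, the first gives $\psi_\omega\geq1/5$ on $[1/2,M]$. For $|\xi|\leq1/2$,
\[
\psi_\omega(\xi)\geq8\xi^2\int y^2\,d\omega\geq16\pi^{-2}\xi^2\,\psi_\omega(1/2).
\]
This proves (i).
\end{proof}

\end{document}
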